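\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\al}{al}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\relstr}[1]{\mathbb{#1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DC}{\mathbb D}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}

\title{Loop lemmata for infinite smooth digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We extend the loop lemma of Barto, Kozik and Niven to infinite
  algebras without assuming strong connectedness. Let a digraph contain
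  a finite connected smooth digraph of algebraic length one. If it is
  compatible with an idempotent Siggers operation, then it has a loop or
  a densely ordered chain of strong components. Weaker alternatives hold
  for an arbitrary Taylor operation. The dense chain can occur even in
  the presence of a 4-ary near unanimity operation, which answers a
  question of Ol\v s\'ak in the negative. We also classify the loop
  conditions of all connected smooth digraphs whose strong components
  have periods with a common radical.
\end{abstract}

\section{Introduction}

How much of the loop lemma survives in infinite algebras? The finite
statement, due to L. Barto, M. Kozik and T. Niven, is one of the basic
tools in the algebraic theory of constraint satisfaction.

\begin{theorem}[loop lemma]
  \label{bkn}
  \cite{BKN}
  A digraph has a loop provided that it is
  \begin{itemize}
  \item finite,
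  \item smooth, weakly connected, of algebraic length one, and
  \item compatible with a Taylor operation.
  \end{itemize}
\end{theorem}

An example of A. Kazda~\cite{Kazda} shows that finiteness cannot be
dropped, even for undirected graphs. M. Ol\v s\'ak recovered a part of
the theorem for \emph{loop-producing} algebras, that is, algebras with a
Siggers term $s(x,x,y,y,z,z)=s(y,z,z,x,x,y)$. These include all finite
algebras with a Taylor term~\cite{Siggers}.

\begin{theorem}
  \label{olsak}
  \cite[Section 3]{Strong}
  A digraph compatible with a loop-producing algebra has a loop as soon
  as one of its strong components has algebraic length one.
\end{theorem}

This leaves out the digraphs whose algebraic length drops to one only
through edges between different strong components. For them the loop
lemma can fail: in~\cite[Section 6]{Strong} there is a loopless digraph
with an idempotent Siggers operation, made of directed cycles placed
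along the rational line, with all edges going from lower cycles to
higher ones. Our main result is that a configuration of this kind is
present in \emph{every} failure. We use the following assumption on a
digraph $\relstr X$.
\begin{itemize}
\item[(S)] Some finite, smooth, weakly connected digraph of algebraic
  length one has a homomorphism to $\relstr X$.
\end{itemize}

\begin{theorem}[infinite loop lemma]
  \label{main}
  Let $\relstr X$ be a digraph that satisfies {\rm(S)} and is compatible
  with an idempotent loop-producing algebra. Then $\relstr X$ has a
  loop, or there are numbers $N,k$ and closed directed walks $w_q$,
  $q\in\Q$, of length $N$ such that for all $q<r$
  \begin{itemize}
  \item there is a directed walk of length $k$ from each vertex of $w_q$
    to each vertex of $w_r$, and
  \item there is no directed walk from $w_r$ to $w_q$.
  \end{itemize}
  Without idempotency, the same holds with $\Q$ replaced by finite
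  linear orders of arbitrary size, the numbers $N,k$ being fixed.
\end{theorem}

The finite digraph in (S) is needed. The integers with edges $x\to x+1$
and $x\to x+2$ form a smooth digraph of algebraic length one that is
compatible with the minimum and has no closed directed walk.

A different, topological, argument applies to all Taylor operations,
idempotent or not. Part (ii) of the next theorem contains
Theorem~\ref{bkn}.

\begin{theorem}
  \label{taylor}
  Let $\relstr X$ be a digraph that satisfies {\rm(S)} and is compatible
  with a Taylor operation.
  \begin{enumerate}[(i)]
  \item Either $\relstr X$ has a strong component of algebraic length
    one, or some relational power of $\relstr X$ contains arbitrarily
    large transitive tournaments whose vertices lie in pairwise distinct
    strong components of $\relstr X$.
  \item Either $\relstr X$ has a loop, or some relational power of
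    $\relstr X$ contains arbitrarily large transitive tournaments.
  \end{enumerate}
\end{theorem}

One may hope to exclude the dense chain by a stronger algebraic
assumption. The paper~\cite{Strong} ends by asking whether a 4-ary near
unanimity term forces a loop in any situation not covered by
Theorem~\ref{olsak}. It does not.

\begin{theorem}
  \label{nu}
  There is a loopless digraph $\relstr U$, compatible with a 4-ary near
  unanimity operation, such that every finite digraph without a strong
  component of algebraic length one has a homomorphism to $\relstr U$.
\end{theorem}

In particular, Theorem~\ref{olsak} already lists all the loop conditions
that follow from congruence distributivity or from congruence modularity.

Finally, the method behind Theorem~\ref{main} yields a collapse among
loop conditions that are not strongly connected. Call a finite digraph
$\relstr G$ \emph{uniform} if it is smooth and weakly connected, and the
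periods of its strong components all have the same radical
$r(\relstr G)$. Let $a(\relstr G)$ be the radical of its algebraic length.

\begin{theorem}
  \label{collapse}
  Let $\relstr G_1,\relstr G_2$ be loopless uniform digraphs. The
  $\relstr G_1$ loop condition implies the $\relstr G_2$ loop condition
  if and only if $a(\relstr G_2)\mid a(\relstr G_1)$ and
  $r(\relstr G_2)\mid r(\relstr G_1)$.
\end{theorem}

For strongly connected digraphs $a=r$, and this is the classification
in~\cite[Section 5]{Strong}. Disjoint unions of cycles were classified by
M. Bodirsky, F. Starke and A. Vucaj~\cite{BSV}. We do not classify all
loop conditions, see Question~\ref{open}.

Other infinite versions of the loop lemma concern undirected or strongly
connected digraphs~\cite{Weakest,Local}, or they assume an oligomorphic
automorphism group and work modulo its orbits~\cite{BBKMP,BKNP}. Our
results assume no symmetry and concern actual loops.

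\subsection{Outline}

Section~\ref{prelim} fixes the notation and turns a smooth digraph into
an ordered algebra with an automorphism. Theorem~\ref{main} is proved in
Section~\ref{main-sec}, and Theorem~\ref{collapse} in
Section~\ref{collapse-sec}. Section~\ref{taylor-sec} deals with Taylor
operations, and Section~\ref{nu-sec} with near unanimity.

\section{Preliminaries}
\label{prelim}

\subsection{Digraphs, algebraic length}

A digraph is \emph{smooth} if it is non-empty and every vertex has an
incoming and an outgoing edge. We write $x\to^k y$ if there is a directed
walk of length $k$ from $x$ to $y$. The relation $\to^k$ is the $k$-th
\emph{relational power}. A \emph{transitive tournament} in it is a
sequence of distinct vertices with $x_i\to^k x_j$ for all $i<j$. The
directed cycle on $\Z_n$ is denoted by $\DC_n$.

In an oriented walk, count $+1$ for each forward edge and $-1$ for each
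backward edge. The total is the \emph{algebraic length} of the walk. The
algebraic length $\al(\relstr G)$ of a weakly connected digraph is the
greatest common divisor of these totals over closed walks. It is attained
by a closed walk, and $\relstr G$ maps homomorphically to $\DC_n$ if and
only if $n\mid\al(\relstr G)$.

Strong components are ordered by reachability. If a strong component
contains an edge, its algebraic length is called its \emph{period}, and
it equals the greatest common divisor of the lengths of its closed
directed walks. Each vertex of the component lies on closed directed
walks of all sufficiently large lengths divisible by the period.
Components without edges have no period. A component of period one is
called \emph{primitive}. The radical $\rad(n)$ is the product of the
primes dividing $n$, with $\rad(1)=1$.

Let $\Q[\DC_n]$ be the digraph on $\Q\times\Z_n$ in which
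$(q,i)\to(q',i')$ if $q<q'$, or if $q=q'$ and $i'=i+1$. A finite digraph
whose periods are all divisible by $n$ maps homomorphically to
$\Q[\DC_n]$: give the strong components distinct rational levels in
accordance with reachability, and map each of them to $\DC_n$.

\subsection{Taylor terms, loop conditions}

A relation is \emph{compatible} with an algebra if it is a subuniverse of
the corresponding power. Relations defined from compatible ones by
primitive positive formulas are compatible. An $n$-ary operation $t$ is
\emph{Taylor} if for every $i\leq n$ it satisfies an identity
$t(\ldots)=t(\ldots)$ in variables $x,y$ that has $x$ in the $i$-th place
on the left and $y$ in the $i$-th place on the right. Idempotency is not
required.

Let $\relstr G$ be a finite digraph with edges
$(x_1,y_1),\ldots,(x_n,y_n)$. The \emph{$\relstr G$ loop condition} asks
for a term with $t(x_1,\ldots,x_n)=t(y_1,\ldots,y_n)$. Besides
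Theorem~\ref{olsak}, we need the following known facts.

\begin{proposition}
  \label{known}
  \cite[Sections 2, 4, 5]{Strong}
  \begin{enumerate}[(i)]
  \item A variety satisfies the $\relstr G$ loop condition if and only
    if $\relstr G$ has no homomorphism to a loopless digraph compatible
    with an algebra in the variety.
  \item If this is the case for a loopless $\relstr G$, the variety is
    loop-producing.
  \item Finite algebras with a Taylor term are loop-producing. So are
    varieties with a non-trivial congruence identity, in particular
    those with a near unanimity term.
  \item For $m,n\geq2$ with $\rad(n)\mid\rad(m)$, the $\DC_m$ loop
    condition implies the $\DC_n$ loop condition.
  \end{enumerate}
\end{proposition}

\subsection{The algebra of closed walks}
\label{walks}

Let $\relstr X$ be compatible with an algebra $\alg A$, and let $k$ be a
positive multiple of $N$. The homomorphisms $w\colon\DC_N\to\relstr X$
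form a subalgebra $\alg B\leq\alg A^N$. On it we define
\begin{itemize}
\item the \emph{shift} $\sigma$, by $(\sigma w)(i)=w(i+1)$,
\item $w\mathrel\rho w'$ if $w(i)\to^k w'(i)$ for all $i\in\Z_N$,
\item $w\leq w'$ if $w(0)\to^{\ell}w'(0)$ for some multiple $\ell$ of $N$.
\end{itemize}
The shift is an automorphism of $\alg B$ with $\sigma^N=\id$. The
relation $\rho$ is reflexive, compatible, $\sigma$-invariant, and
contained in $\leq$. The relation $\leq$ is a preorder. It is compatible,
because a witnessing walk can be prolonged by $N$, so finitely many
witnesses can be given the same length. It is $\sigma$-invariant, because
\begin{equation}
  \label{slide}
  w(i)\to^{N-i}w(0)\to^{\ell}w'(0)\to^{i}w'(i).
\end{equation}
Let $\alg P$ be the quotient of $\alg B$ by the congruence
${\leq}\cap{\geq}$. It inherits a compatible partial order $\leq$ and an
order preserving automorphism $\sigma$.

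\begin{lemma}
  \label{lm-fixed}
  If $\sigma$ has a fixed point in $\alg P$, then $\relstr X$ has a
  primitive strong component.
\end{lemma}
\begin{proof}
  If $\sigma w\leq w$, then $w(0)$ lies on a closed directed walk of
  length congruent to $1$ modulo $N$. It also lies on one of length $N$.
\end{proof}

By a \emph{component} of a binary relation we mean a weak component. Call
$N$ \emph{admissible} for a finite digraph if every vertex that lies on a
closed directed walk of positive length lies on one of length $N$. All
sufficiently large common multiples of the periods are admissible.

\begin{lemma}
  \label{lm-connected}
  Let $\relstr H$ be a finite, smooth, weakly connected digraph with a
  homomorphism to $\relstr X$, and let $N$ be admissible for
  $\relstr H$. If $k$ is a sufficiently large multiple of $N$, then
  $\sigma^{\al(\relstr H)}$ maps some component of $\rho$ onto itself.
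\end{lemma}
\begin{proof}
  It suffices to work with closed walks in $\relstr H$, since the
  homomorphism respects $\sigma$ and $\rho$. By~\eqref{slide} and
  finiteness, we can choose $k$ so that $w\leq w'$ implies
  $w\mathrel\rho w'$ for all $w,w'\colon\DC_N\to\relstr H$.

  For a vertex $v$, let $L(v)$ be the set of all $w$ such that
  $w(0)\to^\ell v$ for some multiple $\ell$ of $N$. Define $U(v)$
  likewise by $v\to^\ell w(0)$. Walking backwards from $v$ we reach a
  closed walk of length $N$, and we can continue along it until the
  length travelled is divisible by $N$. So $L(v)$ is non-empty, and so is
  $U(v)$. As $L(v)\times U(v)\subseteq\rho$, both sets lie in a single
  component $\kappa(v)$ of $\rho$.

  If $v\to v'$ and $w\in L(v)$, then
  $w(1)\to^{N-1}w(0)\to^\ell v\to v'$, so $\sigma w\in L(v')$. Hence
  $\kappa(v')=\sigma\kappa(v)$. Following a closed oriented walk of
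  algebraic length $\al(\relstr H)$ through $v$, we obtain
  $\sigma^{\al(\relstr H)}\kappa(v)=\kappa(v)$.
\end{proof}

\section{The proof of the infinite loop lemma}
\label{main-sec}

Before proving Theorem~\ref{main}, we record two consequences. The first
one is Theorem~\ref{bkn} with finiteness replaced by a chain condition.

\begin{corollary}
  Let $\relstr X$ be a smooth, weakly connected digraph of algebraic
  length one, compatible with an idempotent loop-producing algebra. If
  $\relstr X$ has no infinite chain of strong components, then it has a
  loop.
\end{corollary}
\begin{proof}
  An infinite walk forwards or backwards eventually stays in one strong
  component, so it meets a closed directed walk. Take a closed oriented
  walk of algebraic length one and join each of its vertices, in both
  directions, to closed directed walks. This gives (S), and
  Theorem~\ref{main} applies.
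\end{proof}

\begin{corollary}
  Let $\relstr X$ satisfy {\rm(S)} and be compatible with a
  loop-producing algebra. If the first order theory of $\relstr X$ is
  stable, then $\relstr X$ has a loop.
\end{corollary}
\begin{proof}
  Otherwise the vertices $w_q(0)$ witness the order property of the
  formula $x\to^k y$.
\end{proof}

\subsection{Proof outline}

A \emph{connected system} $(\alg B,\rho,\sigma)$ consists of a
loop-producing algebra $\alg B$, a reflexive compatible binary relation
$\rho$, and an automorphism $\sigma$ of $\alg B$ of finite order that
preserves $\rho$ and maps some component of $\rho$ onto itself. We write
$$
x\ll y\quad\text{if}\quad
\sigma^ix\mathrel\rho\sigma^jy\ \text{ for all }i,j.
$$
An \emph{$m$-chain} is a sequence $y_1,\ldots,y_m$ with $y_a\ll y_b$ for
all $a<b$. The relation $\ll$ need not be transitive.

\begin{lemma}
  \label{lm-clique}
  In a connected system with $\rho$ symmetric, there is an element $y$
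  such that $y\ll y$.
\end{lemma}

\begin{lemma}
  \label{lm-chain}
  Every connected system has an $m$-chain for every $m$.
\end{lemma}

\begin{lemma}
  \label{lm-dense}
  In a connected system with $\alg B$ idempotent, there are elements
  $w_q$, $q\in\Q$, such that $w_q\ll w_r$ whenever $q<r$.
\end{lemma}

These lemmas imply Theorem~\ref{main}. By (S) and
Lemma~\ref{lm-connected}, the triple $(\alg B,\rho,\sigma)$ of
Section~\ref{walks} is a connected system for suitable $N,k$. In this
system, $w\ll w'$ says that $x\to^k x'$ for all vertices $x$ of $w$ and
$x'$ of $w'$. So Lemmas~\ref{lm-chain} and~\ref{lm-dense} give the first
item of the theorem. If $w\ll w'$, then there are directed walks from
$w(0)$ to $w'(0)$ of lengths $k$ and $k+1$, the latter through $w'(-1)$.
A directed walk from $w'$ back to $w$ would thus create a primitive
strong component, and a loop by Theorem~\ref{olsak}. This gives the
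second item.

\subsection{Proof of Lemma~\ref{lm-clique}}

We use a digraph of overlapping windows, as in the digraphs of walks
of~\cite{Strong}, and twist it by $\sigma$. Let $\sigma^N=\id$. Define a
digraph $\relstr Y$ on $B^N$ by putting an edge
$$
(y_0,\ldots,y_{N-1})\to(\sigma^{-1}y_1,\ldots,\sigma^{-1}y_N)
$$
whenever $y_0,\ldots,y_N$ are pairwise $\rho$-related. It is compatible
with $\alg B^N$. A loop in $\relstr Y$ means that $y_i=\sigma^iy_0$ for
all $i$, and hence $y_0\ll y_0$. By Theorem~\ref{olsak}, it remains to
find a primitive strong component of $\relstr Y$.

Consider a sequence $y_0,\ldots,y_{\ell+N-1}$ in which any $N+1$
consecutive members are pairwise related. The tuples
$$
(\sigma^{-j}y_j,\ldots,\sigma^{-j}y_{j+N-1}),\qquad j=0,\ldots,\ell,
$$
form a directed walk of length $\ell$ in $\relstr Y$. Choose a
$\rho$-path $b=b_0,b_1,\ldots,b_s=\sigma b$. The constant sequence gives
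a closed walk of length $N$ at $(b,\ldots,b)$. Now list each of
$b_0,\ldots,b_{s-1}$ in turn $N$ times, and then $b_s$ exactly $N+1$
times. Any $N+1$ consecutive members meet at most two neighbouring
blocks, so they are pairwise related. We get a walk of length $sN+1$
from $(b,\ldots,b)$ to the constant tuple with value
$\sigma^{-sN-1}\sigma b=b$. The two lengths are coprime, as required.

\subsection{Proof of Lemma~\ref{lm-chain}}

Let $\alg C\leq\alg B^m$ consist of the tuples $y$ with
$y_a\mathrel\rho y_b$ for all $a<b$, and let $\sigma$ act on it
coordinate-wise. Put
$$
y\sim y'\quad\text{if}\quad
y_a\mathrel\rho y'_b\ \text{ and }\ y'_a\mathrel\rho y_b
\ \text{ for all }a<b.
$$
This relation on $\alg C$ is reflexive, symmetric, compatible and
$\sigma$-invariant. If $c\mathrel\rho c'$, then
$$
(c,\ldots,c,c)\sim(c,\ldots,c,c')\sim\cdots\sim(c,c',\ldots,c')
\sim(c',c',\ldots,c').
$$
So if $c$ and $\sigma c$ lie in one component of $\rho$, the corresponding
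constant tuples lie in one component of $\sim$. Therefore
$(\alg C,\sim,\sigma)$ is a connected system. Lemma~\ref{lm-clique} gives
$y\in C$ with $\sigma^iy\sim\sigma^jy$ for all $i,j$, and such a tuple is
an $m$-chain.

\subsection{Proof of Lemma~\ref{lm-dense}}

Enumerate $\Q$ and choose the elements $w_q$ one at a time. We maintain
a finite chain that contains the elements chosen so far in the correct
order, together with two spare members in every gap, including the gaps
at both ends. We start with a 2-chain.

Suppose that the next rational number $q$ falls into the gap with spare
members $y\ll y'$. Let $L$ be the part of the chain before $y$, let $U$
be the part after $y'$, and put
$$
B'=\{x\in B: l\ll x\text{ for all }l\in L,\ \ x\ll u\text{ for all }u\in U\}.
$$
The set $B'$ is $\sigma$-invariant, and it is a subuniverse by
idempotency. It contains $y,\sigma y,y'$, where $y\mathrel\rho y'$ and
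$\sigma y\mathrel\rho y'$. Hence the restriction to $B'$ is a connected
system, and it has a 5-chain by Lemma~\ref{lm-chain}. Replace $y,y'$ by
this 5-chain, call its middle member $w_q$, and keep the other four as
spare members. This completes the step, and the proof of
Theorem~\ref{main}.

\section{Uniform loop conditions}
\label{collapse-sec}

In this section we prove Theorem~\ref{collapse}. Note that
$a(\relstr G)\mid r(\relstr G)$, and that every pair of squarefree
numbers $a\mid r$ occurs. For $r=1$ take the undirected triangle. For
$r\geq2$ take two copies of $\DC_r$ and add edges from the vertex $0$ of
the first copy to the vertices $0$ and $a$ of the second.

\begin{lemma}
  \label{lm-fpp}
  Let $r\geq2$, and let $\var V$ satisfy the loop condition of a digraph
  $\relstr G$ whose periods are all divisible by $r$. Let
  $(\alg P,\leq,\sigma)$ be a connected system such that
  $\alg P\in\var V$, the relation $\leq$ is a partial order, and
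  $\sigma^{r^e}=\id$. Then $\sigma$ has a fixed point.
\end{lemma}
\begin{proof}
  We use induction on $e$, the case $e=0$ being trivial. Let $e\geq1$
  and $\tau=\sigma^{r^{e-1}}$. There is a homomorphism
  $\relstr G\to\Q[\DC_r]$ that uses only the levels $1,\ldots,m$ for
  some $m$. Take a $2m$-chain $y_1,\ldots,y_{2m}$ by
  Lemma~\ref{lm-chain}.

  Let $\alg C\leq\alg P^2$ consist of the pairs $(y,y')$ with $y\ll y'$,
  and let $\leq$ and $\tau$ act coordinate-wise. The digraph on $C$ with
  $z\to z'$ if $\tau z\leq z'$ is compatible with $\alg C$. The map
  $(j,i)\mapsto\tau^i(y_j,y_{m+j})$ is a homomorphism to it from the
  levels $1,\ldots,m$ of $\Q[\DC_r]$. By Proposition~\ref{known}(i),
  there is $z=(y,y')\in C$ with $\tau z\leq z$. Then
  $z=\tau^rz\leq\cdots\leq\tau z\leq z$, so $\tau z=z$.

  The fixed points of $\tau$ form a $\sigma$-invariant subalgebra of
  $\alg P$, on which $\sigma^{r^{e-1}}=\id$. It contains $y,\sigma y$
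  and their common upper bound $y'$, so it is a connected system, and
  the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collapse}]
  Write $a_i=a(\relstr G_i)$ and $r_i=r(\relstr G_i)$. Suppose that
  $a_2\mid a_1$ and $r_2\mid r_1$. Let $\var V$ satisfy the $\relstr G_1$
  loop condition, so that $\var V$ is loop-producing. If $r_2=1$, we are
  done by Theorem~\ref{olsak}. Otherwise $r_1\geq2$. Let $\relstr G_2$
  map to a digraph $\relstr X$ compatible with an algebra in $\var V$.
  For large $e$, the number $N=r_1^e$ is admissible for $\relstr G_2$.
  Form $\alg P$ as in Section~\ref{walks}, and put $n=\al(\relstr G_2)$.

  By Lemma~\ref{lm-connected}, $(\alg P,\leq,\sigma^n)$ is a connected
  system, so $\sigma^n$ has a fixed point by Lemma~\ref{lm-fpp}. We claim
  that $\sigma$ has one too. This is clear for $n=1$. For $n\geq2$, the
  cycle $\DC_n$ maps to the compatible digraph $x\to\sigma x$ on $P$.
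  The variety satisfies the $\DC_{a_1}$ loop condition, since
  $\relstr G_1$ maps to $\DC_{a_1}$. By Proposition~\ref{known}(iv), it
  satisfies the $\DC_n$ loop condition, and the claim follows. Now
  $\relstr X$ has a loop by Lemma~\ref{lm-fixed} and Theorem~\ref{olsak}.

  For the converse, consider a closed oriented walk in $\relstr G_1$ of
  algebraic length $\ell$. For an edge $f$, let $c_f$ be the number of
  its forward traversals minus the number of its backward traversals. On
  a commutative ring in which $\ell$ is invertible, the operation
  $$
  t=\frac1\ell\sum_f c_fx_f
  $$
  is idempotent. It satisfies the $\relstr G_1$ loop condition, because
  the difference of the two sides telescopes along the walk.

  Suppose that a prime $p$ divides $a_2$ but not $a_1$. Take
  $\ell=\al(\relstr G_1)$ and the ring $\Z_p$. Then $t$ is compatible
  with the loopless digraph $\DC_p$, to which $\relstr G_2$ maps.

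  Suppose that $p$ divides $r_2$ but not $r_1$. Take a closed directed
  walk whose length $\ell$ is not divisible by $p$, and the ring
  $\Q\times\Z_p$. All $c_f$ are non-negative, so $t$ is compatible with
  $\Q[\DC_p]$. Indeed, if an argument with $c_f>0$ raises its level, then
  so does the result. Otherwise the level of the result is unchanged and
  its second coordinate increases by one. Again $\relstr G_2$ maps to
  this loopless digraph.
\end{proof}

\section{Taylor terms}
\label{taylor-sec}

Theorem~\ref{olsak} is not available for Taylor operations, so we look
for the fixed point of $\sigma$ by topological means. The effect of
Taylor operations on homotopy was discovered in~\cite{Taylor}. Finite
connected posets and complexes with an idempotent Taylor operation are
contractible~\cite{LZ,Meyer}, and S. Meyer and J. Opr\v sal~\cite{MO}
combined such a result with a fixed point theorem to reprove the
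Hell--Ne\v set\v ril theorem. We follow their plan with complexes that
are infinite but have finite dimension. The idea of bounding the number
of coordinates that act non-trivially on homology appears
in~\cite{KOWZ}.

\subsection{Ordered complexes}

\begin{definition}
  An \emph{ordered complex} $K$ is a set $K_0$ of vertices with
  relations $K_d\subseteq K_0^{d+1}$, $d\geq1$, whose members are called
  \emph{simplices}. We require that deleting or doubling an entry of a
  simplex (or doubling a vertex) gives a simplex or a vertex, and that
  $K_1$ is antisymmetric.
\end{definition}

Equal entries of a simplex are consecutive, by antisymmetry. Thus $K$ is
the simplicial set of a simplicial complex in which each face carries a
linear order. It has \emph{dimension} at most $h$ if no simplex has more
than $h+1$ distinct entries. Homomorphisms, products and induced
substructures $K[F]$ are those of relational structures, and products
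agree with products of simplicial sets. For a prime $p$, we call $K$
\emph{$p$-acyclic} if it is non-empty and connected and
$H_d(K;\Z_p)=0$ for all $d\geq1$.

An automorphism that maps a face onto itself fixes it pointwise, since it
preserves the order. So the following form of P. A. Smith's theorem
applies.

\begin{theorem}
  \label{smith}
  \cite[Section VII.10]{Brown}
  Let $K$ be a $p$-acyclic ordered complex of finite dimension, and let
  $\tau$ be an automorphism with $\tau^p=\id$. Then the fixed vertices of
  $\tau$ induce a $p$-acyclic complex.
\end{theorem}

Fix a system of Taylor identities of arity $n$.

\begin{definition}
  Let $\sigma$ be an automorphism of $K$ of finite order. The pair
  $(K,\sigma)$ is \emph{locally Taylor} if for every finite
  $\sigma$-invariant set $F$ of vertices there is a homomorphism
  $t_F\colon K[F]^n\to K$ that commutes with $\sigma$ and satisfies on
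  $F$ both the Taylor identities and $t_F(x,\ldots,x)=x$.
\end{definition}

This property passes to the complex of fixed vertices of any power of
$\sigma$. It also passes to a $\sigma$-invariant component. Indeed, we may
enlarge $F$ inside the component so that $K[F]$ is connected, and then
the image of $t_F$ is connected and contains $F$.

\subsection{A fixed point theorem}

\begin{lemma}
  \label{lm-acyclic}
  If $K$ is non-empty, connected and of finite dimension, and
  $(K,\sigma)$ is locally Taylor, then $K$ is $p$-acyclic for every
  prime $p$.
\end{lemma}
\begin{proof}
  Homology is taken with coefficients in $\Z_p$. Suppose that
  $H_d(K)\neq0$, with $d\geq1$ least possible. Choose a finite connected
  subcomplex $L$, a vertex $l$ of $L$, and a class $z\in H_d(L)$ whose
  image in $H_d(K)$ is non-zero. Let $\iota_j\colon L\to L^M$ put its
  argument in the $j$-th coordinate and $l$ in the others. Call a
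  homomorphism $f\colon L^M\to K$ \emph{essential} if
  $(f\iota_j)_*z\neq0$ for all $j$. The inclusion of $L$ is essential.
  We show that the arity $M$ of essential maps is bounded, and also that
  it can be doubled, which is a contradiction.

  \emph{The bound.} Let $h$ be the dimension of $K$, and let $E$ be the
  set of pairs in $L_1$ with distinct entries. Let $f$ be essential. Fix
  all coordinates but the $j$-th at arbitrary vertices. As $L$ is
  connected, the resulting map $L\to K$ is homotopic to $f\iota_j$. So it
  is not constant, and it separates the two entries of some member of
  $E$.

  Choose $(u_1,u_1'),\ldots,(u_M,u_M')\in E$ independently and uniformly
  at random, and put
  $$
  v_j=(u'_1,\ldots,u'_j,u_{j+1},\ldots,u_M),\qquad j=0,\ldots,M.
  $$
  Conditioning on all choices but the $j$-th, we see that
  $f(v_{j-1})\neq f(v_j)$ with probability at least $1/|E|$. On the other
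  hand, $(v_0,\ldots,v_M)$ is a simplex of $L^M$. Its image is a simplex
  of $K$, so the inequality holds for at most $h$ indices $j$. Taking
  expectations, we get $M\leq h|E|$.

  \emph{The doubling.} Let $f\colon L^M\to K$ be essential, and put
  $o=f(l,\ldots,l)$. For $I\subseteq\{1,\ldots,n\}$, let
  $\delta_I\colon K\to K^n$ put its argument in the coordinates from $I$
  and $o$ in the others. By the K\"unneth formula and the minimality of
  $d$, the projections induce an isomorphism $H_d(K^n)\to H_d(K)^n$.
  Comparing projections, we obtain
  \begin{equation}
    \label{additive}
    (\delta_If\iota_j)_*z=\sum_{i\in I}(\delta_{\{i\}}f\iota_j)_*z
  \end{equation}
  for all $I$ and $j$. Homology commutes with directed unions. Hence
  these finitely many equalities already hold in $H_d(K[F]^n)$ for some
  finite $\sigma$-invariant $F$ containing the image of $f$. Put
  $$
  z_{ij}=(t_F\delta_{\{i\}}f\iota_j)_*z\in H_d(K).
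  $$
  By idempotency and~\eqref{additive},
  $\sum_iz_{ij}=(f\iota_j)_*z\neq0$. Suppose that for some $j$ only one
  summand $z_{ij}$ is non-zero. The $i$-th Taylor identity provides sets
  $I\ni i$ and $J\not\ni i$ with $t_F\delta_I=t_F\delta_J$ on $K[F]$, and
  then~\eqref{additive} gives $z_{ij}=0$. So for each $j$, at least two
  of the classes $z_{ij}$ are non-zero.

  Define $g\colon(L^M)^n\to K$ by
  $g(x_1,\ldots,x_n)=t_F(f(x_1),\ldots,f(x_n))$. Substituting $l$ in all
  coordinates except $(i,j)$ turns $g$ into $t_F\delta_{\{i\}}f\iota_j$.
  Keep two coordinates with $z_{ij}\neq0$ for each $j$, and substitute
  $l$ in the rest. The result is an essential map of arity $2M$.
\end{proof}

\begin{proposition}
  \label{top-fixed}
  Let $K$ be an ordered complex of finite dimension, and let
  $t\colon K^n\to K$ be a homomorphism that is a Taylor operation. Let
  $\sigma$ be an automorphism of $K$ of finite order that commutes with
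  $t$ and maps some component onto itself. Then $\sigma$ has a fixed
  vertex.
\end{proposition}
\begin{proof}
  We first make $t$ locally idempotent. The map $e(x)=t(x,\ldots,x)$ is
  an endomorphism commuting with $\sigma$. Let $K'$ be the direct limit
  of $K\xrightarrow{e}K\xrightarrow{e}\cdots$. Its vertices are the
  classes $[x,j]$ under the identifications $[x,j]=[e(x),j+1]$, and its
  simplices are the images of the simplices at all stages $j$. It is an
  ordered complex of finite dimension, $\sigma$ acts on it, and some
  component is $\sigma$-invariant. A fixed vertex of $K'$ is represented
  by a fixed vertex of $K$ at a sufficiently late stage. So it suffices
  to find one in $K'$.

  Let $F$ be a finite invariant set in $K'$. For a sufficiently large $j$
  there is a homomorphism $\lambda\colon K'[F]\to K$ that commutes with
  $\sigma$ and satisfies $[\lambda(x),j]=x$. This is because only
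  finitely many conditions are involved, and each of them holds for any
  representatives after enough applications of $e$. Put
  $$
  t_F(x_1,\ldots,x_n)=[t(\lambda(x_1),\ldots,\lambda(x_n)),\,j+1].
  $$
  Then $t_F(x,\ldots,x)=[e\lambda(x),j+1]=x$, and we conclude that
  $(K',\sigma)$ is locally Taylor. We pass to an invariant component.

  It remains to show that $\sigma$ has a fixed vertex in every non-empty
  connected locally Taylor complex of finite dimension. We use induction
  on a number $N$ with $\sigma^N=\id$. The case $N=1$ is trivial.
  Otherwise let $p$ be a prime divisor of $N$. By Lemma~\ref{lm-acyclic}
  and Theorem~\ref{smith}, the fixed vertices of $\sigma^{N/p}$ induce a
  non-empty connected complex. It is $\sigma$-invariant and locally
  Taylor, so the induction hypothesis applies to it with $N/p$.
\end{proof}

\subsection{Proof of Theorem~\ref{taylor}}

Let $t$ be the Taylor operation. Form $\alg B$, $\rho$ and $\alg P$ as in
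Section~\ref{walks}, with $N,k$ given by (S) and
Lemma~\ref{lm-connected}. Define an ordered complex $K$ on $P$. Its
simplices are the images of the sequences $(w_0,\ldots,w_d)$ in $B$ such
that $w_i\mathrel\rho w_j$ for all $i\leq j$. The relation $K_1$ is
contained in $\leq$, so it is antisymmetric. Both $t$ and $\sigma$
preserve $K$, and $\sigma$ maps some component onto itself.

If $K$ has finite dimension, Proposition~\ref{top-fixed} and
Lemma~\ref{lm-fixed} give a primitive strong component. Otherwise there
are arbitrarily long sequences $w_0,\ldots,w_d$ as above with distinct
images in $P$. For $i<j$ we have $w_i(0)\to^kw_j(0)$. If also
$w_j(0)\to^\ell w_i(0)$ for some $\ell$, then there is such a walk of
length $\ell+(N-1)(k+\ell)$, which is a multiple of $N$. This would mean
$w_j\leq w_i$, a contradiction. So the vertices $w_i(0)$ lie in distinct
strong components, and (i) is proved.

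For (ii), we may now assume that $\relstr X$ has a primitive strong
component. Then it has a finite subdigraph $\relstr H_0$ in which, for
some $k\geq1$, we have $x\to^ky$ for all vertices $x,y$. Let
$\relstr H_{d+1}\subseteq\relstr X$ be the image of $\relstr H_d^n$ under
$t$, taken on both vertices and edges. In every $\relstr H_d$ the
relation $\to^k$ is full. If their sizes are unbounded, we are done.

Otherwise $\relstr H_d\cong\relstr H_{d'}$ for some $d<d'$. The
homomorphisms $x\mapsto t(x,\ldots,x)$, followed by this isomorphism,
give a homomorphism $\relstr H_{d+1}\to\relstr H_d$. Composing it with
$t$, we get a Taylor operation compatible with the finite digraph
$\relstr H_d$. This digraph is strongly connected and has closed directed
walks of lengths $k$ and $k+1$. It has a loop by
Proposition~\ref{known}(iii) and Theorem~\ref{olsak}.

\section{Near unanimity}
\label{nu-sec}

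An operation of arity at least three is a \emph{near unanimity} operation
if it returns $x$ whenever all its arguments but at most one are equal to
$x$.

\subsection{The counter-example}

We construct a free ordered algebra with a 4-ary near unanimity
operation. Its order is described by rules in the style of
P. M. Whitman's solution of the word problem for free
lattices~\cite{Whitman}.

The \emph{generators} are the triples $(q,n,i)$ with $q\in\Q$, $n\geq2$
and $i\in\Z_n$. We call $q$ the \emph{level}. Let $T$ be the set of terms
over the generators in one 4-ary symbol $t$. If $u$ is not a generator,
we write $u=t(u_1,u_2,u_3,u_4)$ and call the $u_i$ its \emph{arguments}.
By recursion on the total size, we put $u\leq v$ if and only if one of
the following holds.
\begin{enumerate}[(R1)]
\item Both are generators, and $u=v$ or $u$ has a smaller level than $v$.
\item Neither is a generator, and $u_i\leq v_i$ for all $i$.
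\item $u$ is not a generator, and $u_i\leq v$ for at least three $i$.
\item $v$ is not a generator, and $u\leq v_i$ for at least three $i$.
\end{enumerate}

\begin{lemma}
  The relation $\leq$ is a preorder.
\end{lemma}
\begin{proof}
  Reflexivity follows from (R1) and (R2). We show that $u\leq v\leq w$
  implies $u\leq w$ by induction on the total size. If $u\leq v$ holds by
  (R3), then three arguments of $u$ are below $w$ by induction, and (R3)
  applies. The case in which $v\leq w$ holds by (R4) is dual. In the
  remaining cases, if $v$ is a generator, then both inequalities hold by
  (R1) and the claim is clear. Otherwise the first one holds by (R2) or
  (R4), and the second one by (R2) or (R3). By induction, the pairs
  (R2, R2), (R2, R3) and (R4, R2) give $u\leq w$ by (R2), (R3) and (R4)
  respectively. For the pair (R4, R3), the two triples of indices have a
  common member $i$, and induction applies to $u\leq v_i\leq w$.
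\end{proof}

Write $u\equiv v$ if $u\leq v\leq u$. By (R2), $t$ induces a monotone
operation on the poset $T/{\equiv}$. By (R3) and (R4), it is a near
unanimity operation. The next lemma is where the arity matters.

\begin{lemma}
  \label{lm-meet}
  If a term $u$ is below three of its arguments, or above three of its
  arguments, then $u$ is equivalent to one of its proper subterms.
\end{lemma}
\begin{proof}
  The two cases are dual, and we treat the first. Call a term $v\geq u$
  \emph{open} if it is not a generator and at least three of its
  arguments are above $u$. The term $u$ itself is open. Build a finite
  tree with the root $u$ as follows. For each open node select three
  arguments that are above $u$ as its children. Nodes that are not open
  are leaves. All nodes are above $u$, and all leaves are proper subterms
  of $u$.

  Let $v$ be an open node and $l$ a leaf with $v\leq l$. This cannot hold
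  by (R2), as then $u\leq v_i\leq l_i$ for three $i$. It cannot hold by
  (R4) either, as then $u\leq v\leq l_i$ for three $i$. In both cases $l$
  would be open. So it holds by (R3), and therefore at least two of the
  three children of $v$ are below $l$.

  Consequently, if an open node is below two leaves $l,l'$, then one of
  its children is below both. Descending from the root, we arrive at a
  leaf below $l$ and $l'$. There are finitely many leaves, so some leaf
  $m$ is below all of them. Applying (R4) from the leaves up to the root,
  we get $m\leq u$. Hence $m\equiv u$.
\end{proof}

Let $\sigma$ act on generators by $\sigma(q,n,i)=(q,n,i+1)$, and extend
it to an automorphism of the term algebra. It preserves $\leq$ in both
directions. Every term has a finite orbit, so each of $\sigma u\leq u$
and $u\leq\sigma u$ implies $\sigma u\equiv u$.

\begin{lemma}
  \label{lm-nofix}
  No term satisfies $\sigma u\equiv u$.
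\end{lemma}
\begin{proof}
  Take a smallest such term. By (R1) it is not a generator. If
  $u\leq\sigma u$ holds by (R2), then $u_1\leq\sigma u_1$, contrary to
  minimality. If it holds by (R3), then $u_i\leq\sigma u\equiv u$ for
  three $i$. If it holds by (R4), then $\sigma u\equiv u\leq\sigma u_i$,
  and so $u\leq u_i$, for three $i$. In the last two cases
  Lemma~\ref{lm-meet} gives a proper subterm $m\equiv u$. Then
  $\sigma m\equiv m$, again contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nu}]
  Let $\relstr U$ be the digraph on $T/{\equiv}$ with $x\to y$ if
  $\sigma x\leq y$. It is compatible with $t$, since $t$ is monotone and
  commutes with $\sigma$. It is loopless by Lemma~\ref{lm-nofix}.

  Let $\relstr G$ be a finite digraph without a primitive strong
  component. Give its strong components distinct rational levels in
  accordance with reachability. A component of level $q$ has a
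  homomorphism to $\DC_n$ for some $n\geq2$, and we map it accordingly to
  the generators $(q,n,i)$. Edges inside the components are preserved by
  the definition of $\sigma$. Edges between components raise the level,
  so they are preserved by (R1).
\end{proof}

\begin{corollary}
  The following are equivalent for a finite digraph $\relstr G$ and any
  $n\geq4$.
  \begin{enumerate}[(i)]
  \item $\relstr G$ has a strong component of algebraic length one.
  \item Every congruence modular variety satisfies the $\relstr G$ loop
    condition.
  \item Every congruence distributive variety satisfies it.
  \item Every variety with an $n$-ary near unanimity term satisfies it.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Item (i) implies (ii) by Proposition~\ref{known}(iii) and
  Theorem~\ref{olsak}. The next two implications hold because the classes
  of varieties decrease. Item (iv) implies (i) by Theorem~\ref{nu}, since
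  adding dummy variables to a near unanimity operation gives a near
  unanimity operation.
\end{proof}

Thus every non-trivial loop condition implied by a 4-ary near unanimity
term is equivalent to the existence of a Siggers term. This is the
negative answer to the final question of~\cite{Strong}.

\subsection{Arity three}

The arity in Theorem~\ref{nu} cannot be lowered. We claim no priority for
the following statement. It is close to the result on cones
in~\cite[Section 6]{Strong}, and to our recollection it is announced among
the open problems of~\cite{Weakest}, where the case of higher arities is
asked about.

\begin{proposition}
  A digraph that satisfies {\rm(S)} and is compatible with a ternary near
  unanimity operation $m$ has a loop.
\end{proposition}
\begin{proof}
  The algebra is loop-producing, so $(\alg P,\leq,\sigma)$ is a connected
  system for an admissible $N$. By Lemma~\ref{lm-chain} there are
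  $x\ll y$ in $P$. For $u,v\geq x$, the element $m(u,v,x)$ is the infimum
  of $u$ and $v$. Indeed, it is below $m(u,v,u)=u$ and $m(u,v,v)=v$, and
  any $z\leq u,v$ satisfies $z=m(z,z,x)\leq m(u,v,x)$. The orbit of $y$
  is finite and lies above $x$, so it has an infimum. This infimum is
  fixed by $\sigma$, and we conclude by Lemma~\ref{lm-fixed} and
  Theorem~\ref{olsak}.
\end{proof}

Theorem~\ref{collapse} does not cover digraphs whose periods have
different radicals. There the order $\alg P$ contains several sets of
periodic points, and their relative position may matter.

\begin{question}
  \label{open}
  Is it decidable whether the loop condition of one finite smooth digraph
  implies the loop condition of another?
\end{question}

\end{document}
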